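\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\HT}{\mathcal{H}_T}
\newcommand{\pH}{{}^{\mathfrak p}\mathcal{H}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\age}{\mathrm{age}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\wt}{\widetilde}
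\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Mixed orbifold E-functions]{Mixed orbifold E-functions of dual invertible polynomials and toric Landau--Ginzburg models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ebeling, Gusein-Zade and Takahashi proved the mirror symmetry of the orbifold E-function for invertible polynomials with an isolated singularity. Without this hypothesis the Milnor fibre may have cohomology below the middle dimension, and its weights may be higher than in the isolated case. We record these two defects by two additional variables. We prove that the Berglund--H\"ubsch--Henningson duality interchanges them, for every invertible polynomial and every group of diagonal symmetries. More generally, for every Clarke dual pair of toric Landau--Ginzburg orbifolds, we show that the Hodge numbers remain mirror symmetric after refinement by the weight filtration and the perverse filtration, the two filtrations being interchanged. The proof computes both filtrations from one Koszul complex which is symmetric in the two models.
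\end{abstract}
\maketitle

\section*{Introduction}
The construction of P.~Berglund, T.~H\"ubsch and M.~Henningson \cite{BHu,BHe} assigns a dual pair $(\wt f,\wt G)$ to an invertible polynomial $f$ in $n$ variables with a group $G$ of diagonal symmetries. W.~Ebeling, S.~M.~Gusein-Zade and A.~Takahashi \cite{EGT} proved the identity
\[
E(f,G)(t,\bar t)=(-1)^nE(\wt f,\wt G)(t^{-1},\bar t)
\]
for the orbifold E-functions, provided that $f$ has an isolated singularity. For admissible groups a corresponding isomorphism of state spaces is due to M.~Krawitz \cite{Kr}. The symmetries of the orbifold Euler characteristic and of the orbifold zeta function hold for non-isolated singularities too \cite{EG1,EG2}. The closest earlier result to ours is that of A.~Harder and S.~Lee \cite{HL}. They proved the symmetry of the orbifold irregular Hodge numbers for stacky versions of the dual toric models of P.~Clarke \cite{Cl}, which include invertible polynomials with non-isolated singularities. Stringy versions of these numbers are studied by H.~Wang \cite{Wa}.

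The symmetry in \cite{HL} concerns the Hodge filtration alone. For an isolated singularity nothing is lost in this way. The reduced cohomology of the Milnor fibre then lies in one degree, and the weight of a class is determined by its monodromy eigenvalue. In general a class has two further invariants: the distance $r$ of its degree from the middle dimension, and the amount $s$ by which its weight exceeds the pure value. We define an E-function in four variables which records $r$ and $s$, and we prove that
\[
E(f,G)(t,\bar t;u,v)=(-1)^nE(\wt f,\wt G)(t^{-1},\bar t;v,u)
\]
with no condition on the singularities or on the weights of $f$. Thus the weight filtration on the cohomology of the Milnor fibres of one pair reflects the failure of the Milnor fibres of the other pair to be highly connected.

We prove this as an equality of dimensions, without signs, and for the whole class of toric models considered in \cite{HL} (Theorem~\ref{main}). There the number $r$ is defined by the perverse filtration of the affinization map. The resulting identity is the Landau--Ginzburg counterpart of the mirror P=W conjecture, which Harder, L.~Katzarkov and V.~Przyjalkowski \cite{HKP} formulated for log Calabi--Yau varieties. It follows from a formula which is symmetric in the two models (Proposition~\ref{formula}). The proof uses neither \cite{EGT} nor \cite{HL}.

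Several ideas in the proof come from earlier work. The shape of the formula goes back to L.~Borisov and A.~Mavlyutov \cite{BM}. The Koszul complex in it was studied by Borisov \cite{Bo} for two cones which are dual to each other, and we use his computation in that case. The use of toric intersection cohomology to find the weights of a Laurent polynomial follows J.~Denef and F.~Loeser \cite{DL}. The main new step is Proposition~\ref{key}. It says that, for cones which need not be dual, the Koszul complex computes both the perverse degrees and the weights of a non-proper toric direct image. This was suggested by the Koszul duality of T.~Braden and V.~Lunts \cite{BrL}, but does not rely on it.

\section{Invertible polynomials and toric models}
\begin{definition}
A polynomial $f=\sum_{i=1}^na_i\prod_{j=1}^nx_j^{E_{ij}}$ with all $a_i\ne0$ is called \emph{invertible} if $\det(E_{ij})\ne0$. Its \emph{transpose} is $\wt f=\sum_{i}a_i\prod_jx_j^{E_{ji}}$.
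\end{definition}

Nothing is assumed about the critical set of $f$. The weights $q_j\in\QQ$, given by $\sum_jE_{ij}q_j=1$, may be zero or negative. Write $\ee[\alpha]=\exp(2\pi\sqrt{-1}\,\alpha)$, also componentwise for vectors. The diagonal matrices preserving $f$ form a finite group $G_f$, which contains $g_0=\ee[(q_1,\dots,q_n)]$.

Let $G\subset G_f$ be a subgroup. Consider the lattice $N=\{b\in\QQ^n:\ee[b]\in G\}$. Its dual $M\subset\ZZ^n$ consists of the exponents of the $G$-invariant Laurent monomials, and it contains the rows $m_1,\dots,m_n$ of $E=(E_{ij})$. The \emph{dual group} is
\[
\wt G=\{\ee[mE^{-1}]:m\in M\}\cong M\big/\textstyle\sum_i\ZZ m_i\cong\Hom(G_f/G,\CC^*).
\]
It is a subgroup of $G_{\wt f}$.

We now describe the more general pairs of \cite{Cl,HL}. Let $M$ and $N$ be any dual lattices of rank $n$, and let $T=\Spec\CC[M]$. Let $\Delta\subset M_\RR$ and $\nabla\subset N_\RR$ be convex lattice polytopes, of any dimensions, which contain the origin and satisfy
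\[
\langle m,b\rangle\ge0\quad\text{for all }m\in\Delta,\ b\in\nabla .
\]
Put $C=\RR_{\ge0}\Delta$ and $D=\RR_{\ge0}\nabla$. These cones may contain lines. For $m\in C$ let $\nu(m)=\min\{a\ge0:m\in a\Delta\}$, and define $\nu$ on $D$ in the same way.

Choose a lattice triangulation of $\nabla$ such that the origin is a vertex of every maximal simplex. The cones over the simplices form a simplicial fan $\Sigma$ with support $D$. The function $\nu$ is linear on its cones and equals $1$ at the non-zero vertices $b_j$. These data define a smooth toric Deligne--Mumford stack $\cX$, of which we need only the twisted sectors. They are indexed by the set $\mathrm{Box}(\Sigma)$ of the points
\[
g=\sum_{b_j\in\gamma}\alpha_jb_j\in N,\qquad \gamma=\gamma(g)\in\Sigma,\quad 0<\alpha_j<1,
\]
including $g=0$. We put $\age(g)=\sum_j\alpha_j=\nu(g)$. Let $X_g$ be the closure of the orbit of $\gamma(g)$ in the toric variety of $\Sigma$, and let $n_g=\dim X_g$.

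Let $f$ be a Laurent polynomial such that $\Delta$ is the convex hull of its exponents and the origin. It is \emph{Newton non-degenerate} if, for each face of $\Delta$ not containing the origin, the corresponding part of $f$ has no critical point on $T$. Since $C\subset D^\vee$, the function $f$ is regular on each $X_g$.

\begin{definition}
A pair $(\cX,f)$ as above, with $f$ Newton non-degenerate, is a \emph{toric model of type} $(\nabla,\Delta)$. Any toric model $(\wt\cX,\wt f)$ of type $(\Delta,\nabla)$ is called \emph{dual} to it.
\end{definition}

\begin{remark}\label{special}
Let $f$ be invertible, let $G\subset G_f$, and let $M$, $N$ be as at the beginning of this section. Let $\nabla$ be the convex hull of $0$ and the standard basis $b_1,\dots,b_n$, and let $\Delta$ be that of $0,m_1,\dots,m_n$. Then $\cX=[\CC^n/G]$, $\mathrm{Box}(\Sigma)=G$ and $X_g=(\Fix g)/G$, and the age is the usual one. The polynomial $f$ is Newton non-degenerate, because its exponents are linearly independent. Since $\langle m_i,b_j\rangle=E_{ij}$, the model $([\CC^n/\wt G],\wt f)$ is dual to $([\CC^n/G],f)$. We denote these two models by $(\wt f,\wt G)$ and $(f,G)$.
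\end{remark}

\section{Mixed orbifold E-functions}
We use M.~Saito's theory of mixed Hodge modules \cite{Sa}. All functors are derived, and $\pH^k$ denotes perverse cohomology.

Consider the category of mixed Hodge modules on the affine line, modulo the Serre subcategory of those with a constant underlying perverse sheaf. This is the category of \emph{exponential mixed Hodge structures} \cite{KS}. It inherits a weight filtration $W$, and the functors $\Gr^W_w$ are exact. The de Rham realization of an object $H$ carries the irregular Hodge filtration $F^p$, $p\in\QQ$. The numbers $\dim\Gr_F^pH$ are additive in short exact sequences, and the Tate twist $(-1)$ raises $p$ by one. See \cite[Appendix]{FSY}.

For a function $f$ on a variety $Z$ and a complex $K$ of mixed Hodge modules on $Z$, let $H^k(Z,f;K)$ be the exponential mixed Hodge structure defined by $\pH^k(f_*K)$. We omit $K$ if $K=\QQ_Z$. For smooth $Z$, the de Rham realization of $H^k(Z,f)$ is the twisted de Rham cohomology with the filtration of \cite{Yu,ESY}.

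Let $(\cX,f)$ be a toric model. Put $U=\Spec\CC[D^\vee\cap M]$. The natural maps $\pi_g:X_g\to U$ are proper, and $f$ is a function on $U$. The \emph{perverse filtration} is defined by
\[
P_rH^k(X_g,f)=\mathrm{Im}\bigl(H^k(U,f;{}^{\mathfrak p}\tau_{\le k+r}\,\pi_{g*}\QQ_{X_g})\longrightarrow H^k(X_g,f)\bigr).
\]

\begin{definition}
For $p,q\in\QQ$, $r,s\in\ZZ$ and $i\in\ZZ/2\ZZ$ put
\[
h_i^{p,q,r,s}(\cX,f)=\sum_{g,k}\dim\Gr_F^{p-\age(g)}\Gr^W_{k+s}\Gr^P_rH^k(X_g,f).
\]
The sum runs over $g\in\mathrm{Box}(\Sigma)$ and the integers $k\equiv i \pmod 2$ with $k+2\,\age(g)=p+q$. The \emph{mixed orbifold E-function} is
\[
E(\cX,f)(t,\bar t;u,v)=\sum_{p,q,r,s}\bigl(h_0^{p,q,r,s}-h_1^{p,q,r,s}\bigr)\,t^{p-\frac n2}\,\bar t^{\,q-\frac n2}\,u^rv^s .
\]
\end{definition}

For invertible polynomials this involves only classical Hodge theory. Let $V_g=\{x\in\Fix g:f(x)=1\}$ be the Milnor fibre of the restriction of $f$ to $\Fix g$. Its reduced cohomology $\overline H^*(V_g)$ carries Deligne's mixed Hodge structure and the monodromy $c=(g_0^{-1})^*$. Here $\overline H^{-1}(\emptyset)=\QQ$. A subscript will denote an eigenspace of $c$.

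\begin{proposition}\label{classical}
Let $f$ be invertible and $g\in G\subset G_f$. Then $\Gr^P_rH^k(X_g,f)=0$ for $r\ne n_g-k$. For $a\in\ZZ$ and $0\le\alpha<1$ one has
\[
\dim\Gr_F^{a+\alpha}\Gr^W_wH^k(X_g,f)=\dim\Gr_F^a\Gr^W_{w-\lceil\alpha\rceil}\overline H^{k-1}(V_g,\CC)^G_{\ee[\alpha]} .
\]
\end{proposition}

\begin{proof}
The first assertion holds because $\pi_g$ is a closed embedding and $\QQ_{X_g}[n_g]$ is perverse.

Choose $d>0$ with all $dq_j\in\ZZ$. The action $x_j\mapsto z^{dq_j}x_j$ trivializes $f$ over $\CC^*$ after the base change $z\mapsto z^d$. So $\pH^k(f_*\QQ_{X_g})$ is given on $\CC^*$ by a variation which becomes constant after this base change. For a module $\cM$ with this property, the relative cohomology $H^*(\CC,\{1\};\cM)$ is the space of vanishing cycles at $0$ and lies in degree $0$. It is therefore an exact functor of $\cM$. It takes $\pH^k(f_*\QQ_{X_g})$ to $H^k(X_g,V_g/G)=\overline H^{k-1}(V_g)^G$.

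It remains to compare the two sides when $\cM$ is pure of weight $w$. Then $\cM$ is the sum of three modules: a constant one, a Hodge structure of weight $w$ placed at $0$, and the extension of a variation of weight $w-1$ whose monodromy has no eigenvalue $1$. The functor takes them to zero, to that Hodge structure, and to the fibre of the variation at $1$, respectively. This gives the shift of weights. For the last two modules the irregular Hodge filtration is the Hodge filtration, shifted by $\alpha$ on the $\ee[\alpha]$-eigenspace; this is the case of finite monodromy in \cite[Appendix]{FSY}.
\end{proof}

\begin{remark}\label{isolated}
Suppose that $f$ has positive weights and an isolated singularity, as in \cite{EGT}. Then $\overline H^{k-1}(V_g)$ vanishes for $k\neq n_g$. For $k=n_g$ it has weight $k$ on the part with eigenvalue $1$ and weight $k-1$ on the rest \cite{Ste}. Hence only $r=s=0$ occurs, and $E(f,G)$ is the E-function of \cite{EGT}.
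\end{remark}

\section{Main theorem}
\begin{theorem}\label{main}
Let $(\cX,f)$ and $(\wt\cX,\wt f)$ be dual toric models of dimension $n$. Then, for all $p,q,r,s$ and $i$,
\begin{equation}\label{eq:main}
h_i^{p,q,r,s}(\cX,f)=h_{i+n}^{n-p,q,s,r}(\wt\cX,\wt f).
\end{equation}
In particular, for every invertible polynomial $f$ in $n$ variables and every subgroup $G\subset G_f$,
\begin{equation}\label{eq:E}
E(f,G)(t,\bar t;u,v)=(-1)^nE(\wt f,\wt G)(t^{-1},\bar t;v,u).
\end{equation}
\end{theorem}

By Remark~\ref{isolated}, this contains the main theorem of \cite{EGT}. Summing \eqref{eq:main} over $r$, $s$ and $i$ gives the symmetry of irregular Hodge numbers found in \cite{HL}.

\begin{corollary}
Let $f$ be invertible, let $G\subset G_f$, and let $e\ge0$ be an integer. Denote the Milnor fibres of the dual pair by $\wt V_{\wt g}$. The following conditions are equivalent.
\begin{enumerate}
\item For all $g\in G$ and all $k$, the weights of $\overline H^{k-1}(V_g)^G$ are at most $k+e$ on the part with monodromy eigenvalue $1$, and at most $k-1+e$ on the rest.
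\item For all $\wt g\in\wt G$ and all $k<n_{\wt g}-e$, one has $\overline H^{k-1}(\wt V_{\wt g})^{\wt G}=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition~\ref{classical}, the first condition says that only $s\le e$ occurs for $(f,G)$. The second says that only $r\le e$ occurs for $(\wt f,\wt G)$.
\end{proof}

\begin{example}
Let $f=x^3+x^2y^4$ and $G=\{1\}$. The Milnor fibre is a curve of genus $4$ with three punctures, two of which are interchanged by the monodromy. So there is a class of type $(1,1)$ with eigenvalue $-1$, and it has $(p,q,r,s)=(\frac32,\frac12,0,1)$. Put
\[
\Theta(z)=1+\sum_{j\in\{1,2,3,7\}}(z^{j/12}+z^{-j/12}).
\]
Then $E(f,G)=\Theta(\bar t/t)+v\,(\bar t/t)^{-1/2}$.

The dual polynomial is $\wt f=x^3y^2+y^4$, and $\wt G=G_{\wt f}$ has order $12$. The unit and the eight elements fixing only the origin contribute $\Theta(t\bar t)$. The two elements whose fixed locus is the $y$-axis contribute nothing. The remaining element $(1,-1)$ fixes the $x$-axis, on which $\wt f$ vanishes. It gives a class with $(p,q,r,s)=(\frac12,\frac12,1,0)$. Thus $E(\wt f,\wt G)=\Theta(t\bar t)+u\,(t\bar t)^{-1/2}$, in agreement with \eqref{eq:E}.
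\end{example}

\section{Proof}
We first fix the notation and recall some facts on toric varieties. The letter $\tau$ denotes a face of $C$ and $\sigma$ a face of $D$. Their dimensions are $d_\tau$ and $d_\sigma$. Put $Y=\Spec\CC[C\cap M]$. The inclusion $C\subset D^\vee$ gives a $T$-equivariant map $\varphi:U\to Y$, which in general is not proper. The potential factors as
\[
X_g\xrightarrow{\ \pi_g\ }U\xrightarrow{\ \varphi\ }Y\xrightarrow{\ f\ }\CC ,
\]
and we shall compute the three direct images separately. We use the subvarieties
\begin{align*}
U_\sigma&=\Spec\CC[\sigma^\vee\cap M]&&\text{(open in $U$)},\\
U(\sigma)&=\Spec\CC[D^\vee\cap\sigma^\perp\cap M]&&\text{(closed in $U$, of dimension $n-d_\sigma$)},\\
Y(\tau)&=\Spec\CC[\tau\cap M]&&\text{(closed in $Y$, of dimension $d_\tau$)}.
\end{align*}
The open orbit of $Y(\tau)$ is $O(\tau)$. Everything said about $U$ applies to $Y$, on replacing $D$ by $C^\vee$. The intersection complex $\IC_Z$ is regarded as a pure Hodge module of weight $\dim Z$.

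For faces $\sigma'\subset\sigma$ of either cone, let $\mathsf g_{\sigma',\sigma}(z)$ be Stanley's $g$-polynomial of the interval $[\sigma',\sigma]$, and let $\mathsf g^*_{\sigma',\sigma}(z)$ be that of the opposite poset. Define polynomials with rational exponents by
\[
\delta_\sigma(z)=(1-z)^{d_\sigma}\sum_{b\in\sigma\cap N}z^{\nu(b)},\qquad
\ell_\sigma=\sum_{\sigma'\subset\sigma}(-1)^{d_\sigma-d_{\sigma'}}\,\delta_{\sigma'}\,\mathsf g^*_{\sigma',\sigma},
\]
and define $\delta_\tau$, $\ell_\tau$ likewise. These are weighted versions of the polynomials in \cite{St,BM}. We write $\ell[\lambda]$ for the coefficient of $z^\lambda$ in $\ell$. The triangular matrices $(\mathsf g_{\sigma',\sigma})$ and $((-1)^{d_\sigma-d_{\sigma'}}\mathsf g^*_{\sigma',\sigma})$ are inverse to each other \cite[\S8]{St}. So the $\ell_\sigma$ are characterized by
\begin{equation}\label{inversion}
\delta_\sigma=\sum_{\sigma'\subset\sigma}\ell_{\sigma'}\,\mathsf g_{\sigma',\sigma}.
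\end{equation}

Let $A_\sigma$ be the ring of polynomial functions with rational coefficients on the span of $\sigma$, with linear functions in degree $2$. A \emph{sheaf} $\cF$ on $D$ is a family of graded $A_\sigma$-modules $\cF(\sigma)$ with compatible restriction maps to the faces. A $T$-equivariant complex $K$ on $U$ gives the sheaf
\[
\HT(K)(\sigma)=H_T^{*-n}(U_\sigma,K).
\]
Put $\cL_\sigma=\HT(\IC_{U(\sigma)})$. The same construction with $M$ and $N$ interchanged gives sheaves $\cL_\tau$ on $C$. We use the following known facts.

\begin{enumerate}
\item[(a)] For $\tau'\subset\tau$, the restriction of $\IC_{Y(\tau)}$ to $O(\tau')$ has cohomology only in the degrees $2j-d_\tau$. In such a degree it is a sum of $\mathsf g^*_{\tau',\tau}[j]$ copies of the constant sheaf $\QQ(-j)$ \cite{DL,CMM}.
\item[(b)] Let $Z$ be an orbit closure in the toric variety of a simplicial fan with support $D$, and let $\pi:Z\to U$ be the natural map. Then $\pi_*\QQ_Z$ is a direct sum of objects $\IC_{U(\sigma)}(-j)[d_\sigma-n-2j]$ \cite{Sa,CMM}. The stabilizers of $T$ on $U$ are connected, so the underlying complex decomposes in the same way in the equivariant derived category \cite{BeL}.
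\item[(c)] Let $Z$ be the closure of the orbit of a cone $\gamma$ of a simplicial fan. Then $H_T^*(Z)$ is the Stanley--Reisner ring of the star of $\gamma$. It has a generator $\zeta_j$ of degree $2$ for each ray of the star. A basis is formed by the monomials whose rays, together with $\gamma$, lie in a cone of the fan.
\item[(d)] Up to a shift of the grading, $\cL_\sigma$ is the minimal extension sheaf originating at $\sigma$ \cite{BBFK,BL}. In particular it is flabby: for each $\sigma'$, the restriction from $\cL_\sigma(\sigma')$ to the sections over the boundary of $\sigma'$ is onto. The module $\cL_\sigma(\sigma')$ is zero unless $\sigma\subset\sigma'$. In that case it is free over $A_{\sigma'}$, with $\mathsf g_{\sigma,\sigma'}[j]$ generators in degree $d_\sigma+2j$ and no others.
\end{enumerate}

We begin with the maps $\pi_g$. By (b) we can write
\begin{equation}\label{decomp}
\pi_{g*}\QQ_{X_g}\cong\bigoplus_{\sigma,j}\IC_{U(\sigma)}(-j)[d_\sigma-n-2j]^{\oplus c_{g,\sigma,j}} .
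\end{equation}

\begin{proposition}\label{sectors}
One has $\sum_{g,j}c_{g,\sigma,j}\,z^{j+\age(g)}=\ell_\sigma(z)$.
\end{proposition}

\begin{proof}
Call the left-hand side $\ell'_\sigma$. Take the equivariant cohomology of \eqref{decomp} over $U_\sigma$ and form its Hilbert series, with $z$ in degree $2$. Multiply by $z^{\age(g)}$ and sum over $g$.

Only the $g$ lying in $\sigma$ contribute. Each point of $\sigma\cap N$ can be written uniquely as $g+\sum k_jb_j$, where the $k_j$ are non-negative integers and the $b_j$ with $k_j>0$ lie together with $\gamma(g)$ in a cone of $\Sigma$ contained in $\sigma$. So by (c) the left-hand side of \eqref{decomp} yields $\sum_{b\in\sigma\cap N}z^{\nu(b)}=\delta_\sigma/(1-z)^{d_\sigma}$. By (d) the right-hand side yields $\sum_{\sigma'\subset\sigma}\ell'_{\sigma'}\mathsf g_{\sigma',\sigma}/(1-z)^{d_\sigma}$. Now \eqref{inversion} gives $\ell'_\sigma=\ell_\sigma$.
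\end{proof}

Next we treat the function $f$ on $Y$.

\begin{proposition}\label{tame}
Let $\cM$ be a mixed Hodge module on $Y$ which is constructible with respect to the orbits. Then $H^k(Y,f;\cM)=0$ for $k\ne0$. If $\cM$ is pure of weight $w$, then so is $H^0(Y,f;\cM)$. Moreover,
\[
\dim\Gr_F^{d_\tau-\lambda}H^0(Y,f;\IC_{Y(\tau)})=\ell_\tau[\lambda].
\]
\end{proposition}

\begin{proof}
Let $\overline Y$ be the projective toric variety of $\Delta$. The Laurent polynomials $f$ and $1$ define sections $\bar f$ and $x_0$ of its ample line bundle. We have the open embedding $j:Y=\{x_0\ne0\}\to\overline Y$. The orbits outside $Y$ correspond to the faces of $\Delta$ not containing $0$. Let
\[
Q=\{(y,a)\in\overline Y\times\CC:\bar f(y)=a\,x_0(y)\}.
\]
This is the union of the graph $j':Y\to Q$ of $f$ and of $B\times\CC$, where $B=\{\bar f=x_0=0\}$.

The products of the orbits with $\CC$ form a Whitney stratification of $\overline Y\times\CC$. The hypersurface $Q$ is transversal to all strata. This is clear for the orbits in $Y$, and for the other orbits it is the Newton non-degeneracy of $f$. Restriction to a transversal hypersurface commutes with direct images from open unions of strata. Hence $j'_*\cM$ is, as a constructible complex, the pull-back of $j_*\cM$ to $Q$. In particular its restriction to $B\times\CC$ is pulled back from $B$. Since $Q\to\CC$ is proper, the cone of $f_!\cM\to f_*\cM$ is a constant complex.

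So $\pH^k(f_!\cM)$ and $\pH^k(f_*\cM)$ define the same exponential mixed Hodge structure. Since $f$ is affine, the first vanishes for $k<0$ and the second for $k>0$. If $\cM$ is pure of weight $w$ and $k=0$, the first has weights $\le w$ and the second has weights $\ge w$. This proves the first two assertions.

The restriction of $f$ to $O(\tau')$ is Newton non-degenerate, and its polytope $\Delta\cap\tau'$ has full dimension. By the theorems of Adolphson--Sperber and Yu \cite{AS,Yu}, $H^k(O(\tau'),f)$ vanishes for $k\ne d_{\tau'}$, and its irregular Hodge filtration is the Newton filtration, so that
\[
\dim\Gr_F^{d_{\tau'}-\lambda}H^{d_{\tau'}}(O(\tau'),f)=\delta_{\tau'}[\lambda].
\]
In the Grothendieck group, $\IC_{Y(\tau)}$ is the sum of the complexes $i_*i^!\IC_{Y(\tau)}$ over the embeddings $i:O(\tau')\to Y(\tau)$. By (a) and Verdier duality, the cohomology of $i^!\IC_{Y(\tau)}$ consists of $\mathsf g^*_{\tau',\tau}[j]$ copies of $\QQ(d_{\tau'}-d_\tau+j)$ in degree $d_\tau-2d_{\tau'}-2j$, for each $j$. Each copy contributes $(-1)^{d_\tau-d_{\tau'}}\delta_{\tau'}[\lambda-j]$ to the Euler characteristic of $\Gr_F^{d_\tau-\lambda}H^*(Y,f;\IC_{Y(\tau)})$. The sum of these contributions is $\ell_\tau[\lambda]$.
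\end{proof}

It remains to treat $\varphi$. Let $\cG$ be a sheaf on $C$ and $\cF$ a sheaf on $D$. Put
\[
\Gamma(\cG,\cF)=\varprojlim_{\langle\tau,\sigma\rangle=0}\cG(\tau)\otimes_\QQ\cF(\sigma),
\]
the limit being taken over the poset of orthogonal pairs of faces. Let $(e_j)$ and $(e_j^*)$ be dual bases of $M_\QQ$ and $N_\QQ$, with coordinate functions $\xi_j$ and $\eta_j$. Then $\Gamma(\cG,\cF)$ is a $\QQ[\xi,\eta]$-module which is annihilated by $\sum\xi_j\eta_j$. Hence
\[
\partial=\sum_j\xi_j\otimes(e_j\wedge\,\cdot\,)+\sum_j\eta_j\otimes\iota(e_j^*)
\]
is a differential on $\Gamma(\cG,\cF)\otimes\Lambda^*M_\QQ$, where $\iota$ denotes contraction. To an element of degree $a$ in $\cG$, degree $a'$ in $\cF$ and exterior degree $k$ we assign the bidegree
\[
(r,s)=(n-k-a',\,k-a).
\]
Both parts of $\partial$ have bidegree $(-1,-1)$. Denote the homology by $\KK^{r,s}(\cG,\cF)$, and put
\[
\beta^{r,s}(\tau,\sigma)=\dim\KK^{r,s}(\cL_\tau,\cL_\sigma).
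\]
By (d),
\begin{equation}\label{parity}
\beta^{r,s}(\tau,\sigma)\ne0\ \Longrightarrow\ r+s\equiv n-d_\tau-d_\sigma\pmod 2 .
\end{equation}

Let $\wt\beta^{r,s}(\sigma,\tau)$ be the same numbers for the dual model. Choose a generator $\omega$ of $\Lambda^nN_\QQ$. The map $e_{j_1}\wedge\dots\wedge e_{j_k}\mapsto\iota(e_{j_1})\cdots\iota(e_{j_k})\,\omega$ is an isomorphism $\Lambda^kM_\QQ\to\Lambda^{n-k}N_\QQ$ which interchanges exterior multiplications and contractions. It identifies the complexes of the two models and interchanges $r$ and $s$. Therefore
\begin{equation}\label{symmetry}
\beta^{r,s}(\tau,\sigma)=\wt\beta^{s,r}(\sigma,\tau).
\end{equation}

\begin{proposition}[{Borisov \cite[Proposition~2.4]{Bo}}]\label{borisov}
Suppose that $D=C^\vee$. Then $\KK(\cL_\tau,\cL_\sigma)=0$ unless $\sigma=D\cap\tau^\perp$. In that case it is one-dimensional, given by the top exterior power of the span of $\tau$, and has bidegree $(0,0)$.
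\end{proposition}

In \cite{Bo} the cone $C$ is strictly convex and of full dimension. In general there is a splitting $M_\RR=M_1\oplus M_2\oplus M_3$ with $C=M_1\times C'\times0$, where $C'\subset M_2$ is of that kind. The complex is then the tensor product of the complex for $C'$ and two ordinary Koszul complexes of polynomial rings. Each of these two has one-dimensional homology in bidegree $(0,0)$, so the statement holds for $C$ as well.

\begin{proposition}\label{key}
For every face $\sigma$ of $D$ and all $r,s$ one has
\[
\Gr^W_{n-d_\sigma-r+s}\,\pH^{-r}\bigl(\varphi_*\IC_{U(\sigma)}\bigr)\cong\bigoplus_\tau\IC_{Y(\tau)}(-e)^{\oplus\beta^{r,s}(\tau,\sigma)},
\]
where $2e=n-d_\sigma-d_\tau-r+s$.
\end{proposition}

\begin{proof}
\emph{Step 1: two properties of $\Gamma$.} Fix $\tau$. Let $S_{\tau'}$ be the kernel of the restriction from $\cL_\tau(\tau')$ to the boundary of $\tau'$. Choose graded linear projections $\cL_\tau(\tau')\to S_{\tau'}$. Since $\cL_\tau$ is flabby, they induce isomorphisms of vector spaces $\cL_\tau(\tau'')\cong\bigoplus_{\tau'\subset\tau''}S_{\tau'}$ which are compatible with the restrictions. The faces of $D$ orthogonal to $\tau'$ are the faces of $D\cap\tau'^\perp$. Hence
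\begin{equation}\label{split}
\Gamma(\cL_\tau,\cF)\cong\bigoplus_{\tau'}S_{\tau'}\otimes\cF(D\cap\tau'^\perp)
\end{equation}
as vector spaces, functorially in $\cF$. The same holds with $C^\vee$ in place of $D$. In particular $\Gamma(\cL_\tau,\,\cdot\,)$ is exact.

Let $\theta$ be a face of $C^\vee$ and $Y_\theta\subset Y$ the corresponding open set. Then $\varphi^{-1}(Y_\theta)=U_{\theta\cap D}$. So $\HT(\varphi_*K)(\theta)=\HT(K)(\theta\cap D)$ for an equivariant complex $K$ on $U$. This gives a map of graded $\QQ[\xi,\eta]$-modules
\begin{equation}\label{push}
\Gamma(\cL_\tau,\HT(K))\longrightarrow\Gamma(\cL_\tau,\HT(\varphi_*K)),
\end{equation}
whose source is formed for the pair $(C,D)$ and whose target for $(C,C^\vee)$. By \eqref{split} it is an isomorphism.

\emph{Step 2: reduction to a smooth variety.} Choose a regular fan with support $C^\vee$ such that $D$ is the support of a subfan. Let $X'\subset\overline X$ be the toric varieties of the subfan and of the fan. The maps $\pi:X'\to U$ and $\psi:\overline X\to Y$ are proper. As $D$ is convex, a cone of the fan all of whose rays lie in $D$ belongs to the subfan. Hence $\overline X\setminus X'$ is a union of invariant divisors.

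Choose a cone $\gamma\subset\sigma$ of the fan with $\dim\gamma=d_\sigma$. Let $Z\subset\overline Z$ be the closures of its orbit in $X'$ and in $\overline X$. Put $w=\dim Z=n-d_\sigma$ and $K=\pi_*\QQ_Z[w]$. We shall prove the following statement.

\smallskip
\noindent$(*)$ \emph{The module $\Gr^W_{w-r+s}\pH^{-r}(\varphi_*K)$ is a sum of Tate twists of the $\IC_{Y(\tau)}$, with multiplicities $\dim\KK^{r,s}(\cL_\tau,\HT(K))$.}
\smallskip

This statement makes sense for any sum of shifted Tate twists of modules $\IC_{U(\sigma')}$ which is pure of some weight $w$. The two multiplicities compared in it are additive in $K$. They do not change under Tate twists, and a shift of $K$ translates $r$ in both by the same amount. The map $Z\to U(\sigma)$ is birational. So by (b) our $K$ is the sum of $\IC_{U(\sigma)}$ and of shifted twists of modules $\IC_{U(\sigma')}$ with $\sigma'\supsetneq\sigma$. By descending induction on $\sigma$, statement $(*)$ for $K$ implies $(*)$ for $\IC_{U(\sigma)}$. This is the proposition, because the weight determines the twist.

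\emph{Step 3: the weights.} Let $Z_j$, $j\in J$, be the components of the simple normal crossing divisor $\overline Z\setminus Z$. For $I\subset J$ put $Z_I=\bigcap_{j\in I}Z_j$, with $Z_\emptyset=\overline Z$. The objects
\[
K_l=\bigoplus_{|I|=l}\psi_*\QQ_{Z_I}(-l)[w-2l]
\]
are pure of weight $w$. By (b) they are sums of shifted Tate twists of the $\IC_{Y(\tau)}$. The alternating sums of the Gysin maps define a complex $\dots\to K_1\to K_0$. These maps lift to the equivariant derived category and form a complex there too.

The direct image of $\QQ_Z[w]$ on $\overline Z$ has the weight graded pieces $\bigoplus_{|I|=l}\QQ_{Z_I}(-l)[w-l]$. Applying $\psi_*$ gives the weight spectral sequence
\[
E_1^{-l,k}=\pH^k(K_l)\Longrightarrow\pH^{k-l}(\varphi_*K),
\]
whose first differential is induced by the Gysin maps. The term $E_1^{-l,k}$ is pure of weight $w+k$, so the sequence degenerates at $E_2$. Thus
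\begin{equation}\label{weights}
\Gr^W_{w-r+s}\pH^{-r}(\varphi_*K)\cong H_s\bigl(\pH^{s-r}(K_\bullet)\bigr).
\end{equation}
In particular this is a sum of Tate twists of the $\IC_{Y(\tau)}$.

Now forget the Hodge structures, fix $\tau$ and $\kappa=r-s$, and decompose each $K_l$ equivariantly into shifted intersection complexes. Keep only the summands $\IC_{Y(\tau)}[\kappa]$. The components of the differentials between these summands are scalars. Let $R_\bullet$ be the sequence of vector spaces and linear maps given by these scalar matrices. It is the result of applying the additive functor $\Hom(\IC_{Y(\tau)},\pH^{-\kappa}(\,\cdot\,))$ to $K_\bullet$, so it is a complex. The perverse sheaves $\pH^{-\kappa}(K_l)$ are semisimple. Hence the multiplicity of $\IC_{Y(\tau)}$ in \eqref{weights} is $\dim H_s(R_\bullet)$.

\emph{Step 4: the Koszul homology.} We claim that the sequence of sheaves on $C^\vee$
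\begin{equation}\label{resolution}
\dots\longrightarrow\HT(K_1)\longrightarrow\HT(K_0)\longrightarrow\HT(\varphi_*K)\longrightarrow0
\end{equation}
is exact. Evaluate it on a face $\theta$. All terms vanish unless $\gamma\subset\theta$. In that case $\HT(K_0)(\theta)$ is, up to a shift, the Stanley--Reisner ring $H^*_T(\overline Z\cap\psi^{-1}Y_\theta)$ described in (c). The Gysin map identifies the summand of $Z_I$ with the ideal generated by $\prod_{j\in I}\zeta_j$. The last term is the quotient by all $\zeta_j$ with $j\in J$. So the sequence splits according to monomials. A monomial containing some $\zeta_j$ with $j\in J$ gives the augmented chain complex of the simplex on these $j$. Any other monomial gives an isomorphism between the last two terms. This proves the claim.

Apply $\Gamma(\cL_\tau,\,\cdot\,)\otimes\Lambda^*M_\QQ$ to \eqref{resolution}. By Step~1, we get a finite resolution of the complex which computes $\KK(\cL_\tau,\HT(K))$. The maps of the resolution preserve the bidegree, and $\partial$ preserves $r-s$. The part with $r-s=\kappa$ gives a spectral sequence
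\[
E^1_{l,k}=\KK^{\kappa+k,k}(\cL_\tau,\HT(K_l))\Longrightarrow\KK^{\kappa+l+k,\,l+k}(\cL_\tau,\HT(K)).
\]
By Proposition~\ref{borisov}, the $\QQ$-linear functor $\KK(\cL_\tau,\HT(\,\cdot\,))$ vanishes on $\IC_{Y(\tau')}[a]$ for $\tau'\ne\tau$. On $\IC_{Y(\tau)}[a]$ it is one-dimensional of bidegree $(a,0)$. So $E^1_{l,k}=0$ for $k\ne0$. The row $E^1_{\bullet,0}$ has one basis vector for each summand $\IC_{Y(\tau)}[\kappa]$, and its differentials are the scalar matrices of Step~3. Hence this row is $R_\bullet$, and
\[
\KK^{r,s}(\cL_\tau,\HT(K))\cong H_s(R_\bullet).
\]
Together with Step~3 this proves $(*)$.
\end{proof}

We now combine the three computations.

\begin{proposition}\label{formula}
For every toric model one has
\[
h_i^{p,q,r,s}(\cX,f)=\sum_{\substack{\tau,\sigma\\ d_\tau+s\equiv i\ (2)}}\beta^{r,s}(\tau,\sigma)\;
\ell_\tau\Bigl[\frac{d_\tau+q-p+s}{2}\Bigr]\;\ell_\sigma\Bigl[\frac{d_\sigma+p+q-n+r}{2}\Bigr].
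\]
\end{proposition}

\begin{proof}
By \eqref{decomp}, $\Gr^P_rH^k(X_g,f)$ is the sum of $c_{g,\sigma,j}$ copies of $H^{-r}(U,f;\IC_{U(\sigma)})(-j)$, over the pairs $(\sigma,j)$ with $k=n-d_\sigma+2j-r$. The complex $\varphi_*\IC_{U(\sigma)}$ is equivariant, hence constructible with respect to the orbits. So Proposition~\ref{tame} gives
\[
H^{-r}(U,f;\IC_{U(\sigma)})=H^0\bigl(Y,f;\pH^{-r}(\varphi_*\IC_{U(\sigma)})\bigr).
\]
On such modules the functor $H^0(Y,f;\,\cdot\,)$ is exact and preserves purity and weights, so it commutes with $\Gr^W$. By Proposition~\ref{key},
\[
\Gr^W_{k+s}\Gr^P_rH^k(X_g,f)\cong\bigoplus_{\sigma,j,\tau}H^0(Y,f;\IC_{Y(\tau)})(-e-j)^{\oplus c_{g,\sigma,j}\,\beta^{r,s}(\tau,\sigma)},
\]
where $(\sigma,j)$ runs over the same pairs and $2e=n-d_\sigma-d_\tau-r+s$.

Put $\mu=j+\age(g)$. By Proposition~\ref{tame}, each summand contributes, for each $\lambda$, exactly $\ell_\tau[\lambda]$ classes with
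\[
p=d_\tau-\lambda+e+\mu,\qquad p+q=n-d_\sigma-r+2\mu .
\]
These equations are equivalent to $2\lambda=d_\tau+q-p+s$ and $2\mu=d_\sigma+p+q-n+r$. Moreover $k=d_\tau-s+2e+2j\equiv d_\tau+s\pmod2$. Finally, by Proposition~\ref{sectors}, the sum of the $c_{g,\sigma,j}$ with given $\sigma$ and $\mu$ is $\ell_\sigma[\mu]$.
\end{proof}

\begin{remark}
For an invertible polynomial the cones $C$ and $D$ are simplicial, and all $g$-polynomials equal $1$. Then $\ell_\sigma$ is the sum of $z^{\age(g)}$ over the $g\in G$ with $\gamma(g)=\sigma$, and similarly for $\ell_\tau$ and $\wt G$. Proposition~\ref{formula} becomes
\[
E(f,G)=\sum_{(g,\wt g)\in G\times\wt G}(-1)^{n_g}(t\bar t)^{\age(g)-\frac{n-n_g}2}\Bigl(\frac{\bar t}t\Bigr)^{\age(\wt g)-\frac{n-n_{\wt g}}2}B_{g,\wt g},
\]
where
\[
B_{g,\wt g}=\sum_{r,s}\beta^{r,s}(\gamma(\wt g),\gamma(g))\,\bigl(-u\,(t\bar t)^{-1/2}\bigr)^r\bigl(v\,(\bar t/t)^{-1/2}\bigr)^s .
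\]
This extends the formula of \cite{EGT}, in which the $B_{g,\wt g}$ are constants.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{formula} for the dual model gives
\[
h_{i+n}^{n-p,q,s,r}(\wt\cX,\wt f)=\!\!\sum_{\substack{\sigma,\tau\\ d_\sigma+r\equiv i+n\ (2)}}\!\!\wt\beta^{s,r}(\sigma,\tau)\,
\ell_\sigma\Bigl[\frac{d_\sigma+p+q-n+r}{2}\Bigr]\,\ell_\tau\Bigl[\frac{d_\tau+q-p+s}{2}\Bigr].
\]
By \eqref{symmetry}, the terms are those of the formula for $h_i^{p,q,r,s}(\cX,f)$. By \eqref{parity}, the conditions $d_\sigma+r\equiv i+n$ and $d_\tau+s\equiv i$ are equivalent for the non-zero terms. This proves \eqref{eq:main}. Equation \eqref{eq:E} follows from it by Remark~\ref{special}.
\end{proof}

\end{document}
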